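# The exact fracture energy–auxeticity front of brittle beam networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic optimization of disordered beam networks has produced a Pareto front on which auxeticity costs fracture energy. Here we determine the exact front of the underlying model: planar networks of identical elastic-brittle Timoshenko beams with fixed total volume. Let $W_*$ be the energy stored by this volume at its strength, and let $s$ be the applied strain divided by the failure strain of the solid. We prove that the supremum of the absorbed energy is $W_*s^2$ for $s\le1$ and $W_*(1+2\ln s)$ for $s\ge1$, for every Poisson's ratio $\nu$. There is thus no intrinsic trade-off, and the fracture energy at fixed mass is unbounded. We also characterize all attainable load curves. For isotropic networks the optimal energy at first failure, in the weakest direction, is $2W_*/(3+\nu)$, so auxeticity is an advantage. The results are analytical and concern the linear, quasi-static model.

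## I. Introduction

Materials with a negative Poisson's ratio are often credited with good energy absorption, and disordered networks can be made auxetic by pruning bonds [2]. Holey *et al.* [1] tested this association by optimizing random beam networks for both properties at fixed mass. They found a conflict. The fracture energy could be raised to 2.5 times its initial value, but samples with $\nu\approx-1$ retained only about 0.8 times that value. A stochastic search cannot show whether such a front belongs to the mechanics or to the designs explored.

Other work has raised the energy absorbed by brittle structures through sacrificial and waiting links [3,4], randomization [5] and topology optimization [6]. The recent method of Ref. [6], for example, gains 31–72% in worst-case work of fracture over standard gradient optimization. These studies improve particular designs. We know of no determination of the optimum, with or without a prescribed Poisson's ratio.

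Our constructions borrow three ideas. Sacrificial bonds can reload a molecule repeatedly by releasing hidden length [7]; we obtain reloading without slack, in a linear structure. Spring networks can realize any balanced, symmetric, positive semidefinite response matrix, and their crossings can be replaced by nodes [8–10]. Elasticity tensors can be built by superposing frameworks that each support a single stress [11]. The new task is to control the stress in every beam through an entire fracture sequence, with almost no wasted volume.

Section II defines the model and builds an element that reloads the same material to its strength many times. Section III derives the exact front, treats isotropic networks, and compares the results with Ref. [1].

## II. Methods

### A. Timoshenko beam model

As in Ref. [1], a network is a planar graph of rigidly joined, linear Timoshenko beams. All beams have moduli $E$ and $G$, shear factor $\kappa$, in-plane width $d$, thickness $d_n$ and area $A=dd_n$. With $\gamma=E/(\kappa G)$, we assume that the lengths obey $l_e\ge d$ and $\gamma d^2/l_e^2\le1/2$. The parameters of Ref. [1] satisfy this, since $l_e/d\gtrsim5$ and $\gamma\approx3$ for $\kappa=5/6$.

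Let $\sigma$ be the axial stress of a beam and $p\pm m$ the outer-fiber bending stresses at its two ends. The moment varies linearly, so the shear stress is $\tau=md/(3l_e)$. Adding the axial, bending and shear energies gives

$$W_e=\frac{Al_e}{2E}\Big(\sigma^2+\frac{p^2}{3}+c_em^2\Big),\qquad c_e=\frac{1+\gamma d^2/l_e^2}{9}\le\frac16 .\tag{1}$$

A beam fails when the von Mises stress of its most loaded fiber,

$$\sigma_{\rm eq}=\sqrt{(|\sigma|+|p|+|m|)^2+3\tau^2},\tag{2}$$

reaches the strength $t$.

### B. Fracture protocol and objectives

In a *gripped* sample, nodes with $y\le0$ are fixed vertically and nodes with $y\ge H$ are raised by $v=\varepsilon H$. One node is pinned horizontally, and the sides are free. As $v$ increases, failed beams are removed and equilibrium is restored until no beam is overloaded.

The absorbed energy is $U(v)=\int_0^vF\,dv'$, where $F$ is the reaction. The fracture energy $U_{\rm frac}$ is its value at separation. Poisson's ratio is measured on the intact sample as in Ref. [1], from the mean horizontal nodal displacements in $J\ge2$ vertical bins of width $a$.

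In a *periodic* sample, a square cell of side $H$ is repeated together with its damage. The macroscopic stress is uniaxial, with magnitude $\Sigma=F/H$ and direction $\theta$, and the strain $\varepsilon=v/H$ in that direction is controlled. Energies and volumes then refer to one cell.

For a total beam volume $V$ we define

$$W_*=\frac{Vt^2}{2E},\qquad \varepsilon_c=\frac tE,\qquad s=\frac{\varepsilon}{\varepsilon_c}.\tag{3}$$

Rescaling $d_n$ changes $V$ and $F$ in proportion and leaves all stresses unchanged. As in Ref. [1], we use it to fix the mass.

Optimal values are approached by sequences of networks. A value is *attainable at $\nu$* if it is the limit along a sequence whose Poisson's ratios tend to $\nu$. Isotropy of the constructed networks is meant in the same limiting sense.

### C. Network generation

It is convenient to design a pin-jointed truss first. A *layout* is a truss whose bars may cross or overlap without interacting, subject to the following rules.

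- Each bar either has an area that is an even multiple of $A$, or is a *single* bar of area $A$.
- Single bars are pairwise disjoint and have no node in their interior. Some of them are called *fuses*, and the layout remains connected without the fuses.
- In a gripped layout all nodes have $0\le y\le H$, and no bar lies along a grip.
- In a periodic layout all bars are shorter than the period. This can be arranged by inserting collinear nodes.

**Lemma 1.** *Every layout is the limit of planar networks of identical Timoshenko beams in the following sense. The volume converges. For every set of broken fuses and every imposed grip displacement or macroscopic strain, the reactions converge and the bending stresses tend to zero. In each beam, $\sigma_{\rm eq}$ tends either to zero or to $|\sigma|$ of the bar from which the beam derives. The latter holds for intact fuses.*

*Proof. Step 1: equal areas.* Replace each bar of length $\ell$ and even area $\mu A$ by a "lens". On the transverse line at distance $\xi\ell$ from one end, with $1/3<\xi<2/3$, place $\mu$ nodes at offsets $\pm\eta,\pm3\eta,\dots$ Join each of them to both ends and to its neighbors by bars of area $A$. The lens is rigid and has two terminals, so it acts as an axial spring.

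Under a load $N$, let $N_i$ be the axial force component along the $i$th path. The state $N_i=N/\mu$ is in equilibrium, with forces $O(\eta)$ in the transverse bars. Its complementary energy is $(1+O(\eta^2))N^2\ell/(2E\mu A)$. Every equilibrium state has $\sum N_i=N$ and energy at least

$$\frac{\ell}{2EA}\Big[\frac{N^2}{\mu}+\sum_i\Big(N_i-\frac N\mu\Big)^2\Big].$$

The minimizer therefore has $N_i=N/\mu+O(\eta)$, and its transverse forces are $O(\eta)$ by equilibrium. As $\eta\to0$ the lens acquires the stiffness, stress and volume of the bar.

*Step 2: planarity.* Choose the lenses one after another. Each must avoid all other nodes and all earlier crossing points, and its new nodes must avoid earlier segments. This excludes only a null set of pairs $(\xi,\eta)$. In the periodic case a thin lens does not meet its own translates.

Each remaining crossing involves exactly two nonparallel bars, and we put a pin there [9]. Equilibrium of the pin makes the forces in collinear pieces equal, so the response is unchanged. No zero mode is created. Removing any piece of a fuse unloads its other pieces and leaves the truss connected.

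*Step 3: rigid joints.* Keep this planar truss and $A$ fixed, make the joints rigid, and let $d\to0$. Since the second moment of area is $Ad^2/12$, the energy has the form $\mathcal E_0(u)+d^2\mathcal E_d(u,\vartheta)$. Here $u$ and $\vartheta$ are the nodal displacements and rotations, $\mathcal E_0$ is the truss energy, and $\mathcal E_d\ge0$ stays bounded for fixed arguments.

Compare the equilibrium $(u,\vartheta)$ with $(u_0,0)$, where $u_0$ is a truss equilibrium:

$$\mathcal E_0(u-u_0)+d^2\mathcal E_d(u,\vartheta)\le d^2\mathcal E_d(u_0,0)=O(d^2).$$

The axial stresses thus converge, and Eq. (1) gives $p,m=O(d)$. If the truss has no zero modes, then also $u\to u_0$. There are finitely many damage states, so $\eta$ and then $d$ can be chosen for all of them at once. ∎

### D. A reloadable absorber

The next element connects two terminals $O$ and $O'$ at distance $\ell$. Almost all of its volume $V_a$ lies in parallel bars, called *springs*, that span this distance. A small linkage near $O'$, the *hub*, changes the pattern of tension and compression in the springs whenever a fuse breaks. We write $W_a=V_at^2/(2E)$ and $K_0=EV_a/\ell^2$.

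**Lemma 2.** *Let $K_0>K_1>\dots>K_{n+1}>0$ and $0<v_1<\dots<v_{n+1}$. Suppose that the numbers $r_k=\sqrt{K_{k+1}/K_k}$ are rational and that $K_kv_k^2<2W_a$. For arbitrarily small $A$ there is a layout with $n$ fuses that has the following properties, up to arbitrarily small errors. Its volume is $V_a$. When fuses $1,\dots,k-1$ are broken and the elongation is $v\le v_k$:*

1. *the force is $K_kv$;*
2. *each fuse $j\ge k$ carries the stress $tv/v_j$;*
3. *all other stresses stay below $t$ by a fixed margin.*

*Proof. Levers.* Take three nodes on the axis $OO'$, at heights $y_i$, and nonzero numbers $f_i$ with $\sum f_i=0$. Join all three nodes to each of two side nodes $(\pm\beta,y_P)$, where

$$\sum_i\frac{f_i}{y_i-y_P}=0 .$$

After clearing denominators, this equation is linear in $y_P$ with slope $\sum f_iy_i$. For generic heights it has a root, and the root differs from every $y_i$.

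A side node is then in equilibrium exactly when the axial components of its three bar forces are proportional to $(f_1,f_2,f_3)$. By virtual work, this lever imposes $\sum f_iu_i=0$ on the axial displacements when its bars are rigid.

*The hub.* All nodes named below lie on the axis, and we denote a node and its axial displacement by the same letter. Introduce nodes $q_0,\dots,q_n$ and a root $Z$, which is joined to $O'$ by a bar. Build a binary tree in which $Z$ forms generation $n+1$. Each node $z$ of generation $k+1$ has two children in generation $k$, each constrained by one lever:

$$z^\pm=q_k\pm r_k(z-q_k).\tag{4}$$

The root has weight one, and the children receive the fractions $(1\pm r_k)/2$ of their parent's weight. Each leaf (generation 0) is joined to $O$ by a spring whose area is its weight times $V_a/\ell$. The weights are rational, so these areas are even multiples of a suitable, arbitrarily small $A$.

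The node $q_0$ is left free. For $k\ge1$, a further lever imposes $q_k=(1-\lambda_k)Z+\lambda_kb_k$, where

$$\lambda_k=\frac{tA}{(K_k-K_{k+1})v_k}$$

lies in $(0,1)$ for small $A$. Fuse $k$ joins $b_k$ to an adjacent node $g_k$, and a bar joins $g_k$ to $Z$.

*Rigid limit.* Starting from the leaves and moving up the tree, equilibrium at each node fixes the forces in the next lever and makes them mirror symmetric. Equilibrium at $q_k$, $b_k$, $g_k$ and $Z$ fixes the remaining forces. All hub forces are thus linear functions of the spring forces, with coefficients independent of the areas and of the overall size $\delta$ of the hub.

Give the hub bars other than the fuses areas so large that their stresses stay below $t/2$ in the states computed below. Then shrink the hub toward $O'$. Its volume and complementary energy are $O(\delta)$, so the forces converge to those for a rigid hub.

*Response.* For a rigid hub $Z=v$. Moreover $q_k=v$ while fuse $k$ is intact, and $q_k$ is free afterwards. Equation (4) gives the identity

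$$\frac{1+r_k}{2}(z^+)^2+\frac{1-r_k}{2}(z^-)^2=(1-r_k^2)\,q_k^2+r_k^2z^2 .\tag{5}$$

Applying it generation by generation, with $K_kr_k^2=K_{k+1}$, we find the spring energy

$$\frac12\sum_{j=0}^{n}(K_j-K_{j+1})\,q_j^2+\frac12K_{n+1}v^2 .\tag{6}$$

The variables decouple. When fuses $1,\dots,k-1$ are broken, $q_j=0$ for $j<k$ and $q_j=v$ for $j\ge k$. The total force is $K_kv$. Fuse $j\ge k$ carries the force $\lambda_j(K_j-K_{j+1})v=tAv/v_j$.

Every node of generation $k$ moves by $v$, so every leaf moves by $\pm r_0\cdots r_{k-1}v=\pm v\sqrt{K_k/K_0}$. All springs therefore have the same stress magnitude,

$$|\sigma|=t\sqrt{\frac{K_kv^2}{2W_a}},\tag{7}$$

which is below $t$ for $v\le v_k$. ∎

## III. Results

### A. Outcome of the exact optimization

We begin with bounds that hold for every network, ordered or disordered. The stiffness bound is the usual affine one [12].

**Proposition 1.** *For gripped and periodic samples, the secant stiffness $K(v)=F/v$ is nonincreasing and satisfies*

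$$K(v)\le\min\Big\{\frac{EV}{H^2},\frac{2W_*}{v^2}\Big\}.\tag{8}$$

*Consequently*

$$U\le W_*\Psi(s),\qquad \Psi(s)=\begin{cases}s^2,&s\le1,\\ 1+2\ln s,&s\ge1.\end{cases}\tag{9}$$

*Proof.* The stored energy $Kv^2/2$ is a minimum over displacements, and removing beams cannot increase it. By Eqs. (1) and (2), a surviving beam stores at most $Al_et^2/(2E)$. This gives $Kv^2\le2W_*$.

For the other bound, take as trial field the uniform stretch $\varepsilon$ along the load, continued as a constant inside the grips, with zero rotations. The ends of a beam move by at most $\varepsilon l_e$ relative to each other. Its axial stiffness is $EA/l_e$, and its transverse stiffness is at most $EAd^2/l_e^3\le EA/l_e$. Hence $Kv^2\le EV\varepsilon^2$.

The two bounds cross at $s=1$, and integration gives Eq. (9). ∎

Our main result is that there is no other restriction.

**Theorem 1.** *Fix $V$, $H$, the bins, a stroke $v_{\max}$ and any real $\nu$. Let $K\ge0$ be a nonincreasing function on $(0,v_{\max}]$ that obeys Eq. (8). There are gripped planar networks of identical beams whose Poisson's ratios tend to $\nu$ and whose load curves tend to $K(v)v$ in $L^1(0,v_{\max})$.*

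*In particular, the largest absorbed energy attainable at $\nu$ is*

$$\boxed{\,U_{\max}(\nu,\varepsilon)=W_*\,\Psi(\varepsilon/\varepsilon_c)\,}\tag{10}$$

*and $U_{\rm frac}/W_*$ is unbounded at every Poisson's ratio.*

*Proof. Load curve.* We place an identical cell in each of the $J$ bins. It contains an absorber of volume $V/J$ on the center line of the bin, from $O$ at $y=0$ to $O'$ at $y=H$.

Take a fine grid $v_1<\dots<v_{n+1}=v_{\max}$. By Eq. (8), the numbers $K(v_k)/J$ can be perturbed arbitrarily little into numbers $K_k$ that satisfy Lemma 2. Since $K$ is monotone, the sawtooth $F=JK_kv$ on $(v_{k-1},v_k]$, with $v_0=0$, approximates $K(v)v$ in $L^1$.

*Lateral linkage.* Add two nodes $P$ and $Q$ at height $H/2$, with small, distinct, nonzero horizontal offsets $b_P$ and $b_Q$ from the axis. Join each to both $O$ and $O'$. Join $P$ horizontally to a node $T^+$ near the right edge of the bin, and $Q$ to a node $T^-$ near the left edge. These six bars have area $2A$. A single horizontal bar ties $T^+$ to the node $T^-$ of the next cell.

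Add also a gripped node $O''$ on $y=0$, between the abscissas of $T^\pm$. Then add braces of area $2A$, each removing one zero mode of the gripped cell, until only horizontal translation remains. This is possible without using $OO''$, because joining all other pairs of nodes makes the cell rigid. The number of braces is bounded in terms of $n$, so the added volume vanishes as $A\to0$.

None of the added bars carries force, in any damage state. For the ties, this follows from horizontal equilibrium, since the sides are free. Each brace is a constraint independent of the earlier bars and the grips, so it belongs to no state of self-stress. Equilibrium at $T^\pm$, $P$ and $Q$ then unloads the six linkage bars.

*Poisson's ratio.* Let $\bar u$ be the mean horizontal displacement of $O$ and $O'$. The bars $OP$ and $O'P$ keep their lengths. Adding the two conditions shows that $P$ moves horizontally by $\bar u-Hv/(4b_P)$. The same formula holds for $Q$ with $b_Q$.

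Carry out Steps 1 and 2 of Lemma 1 identically in all cells. The cells then have identical elongations, so their displacement fields differ only by translations. The ties fix the translation from one cell to the next as $(Hv/4)(1/b_Q-1/b_P)$. The bin averages are therefore exactly linear in position, and

$$\nu=\frac{H^2}{4a}\Big(\frac1{b_P}-\frac1{b_Q}\Big).\tag{11}$$

Small offsets give any nonzero value, and $\nu=0$ is a limit. The pinned truss has no zero modes, so its displacements are also the limits of those of the beam network.

*Fracture sequence.* The absorbers respond independently in the layout. Lemma 1 applies to every combination of their damage states, and the margins in Lemma 2 are strict. By induction on the failure events, the fuses of each cell break in order, fuse $k$ at $v_k+o(1)$, and no other beam fails before $v_{\max}$. The load curve thus converges to the sawtooth.

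Choosing equality in Eq. (8) proves Eq. (10). Finally, $U_{\rm frac}\ge U(v_{\max})$ and $\Psi$ is unbounded. ∎

The simplest absorber already shows the mechanism. Omit level 0 and use one fuse with $r=1/2$, so that two springs hold $3/4$ and $1/4$ of the volume. Both approach $+t$ at $s=1$, when the fuse breaks. They then reload to $+t$ and $-t$ at $s=2$. The absorbed energy tends to $1.75\,W_*$, more than the whole volume can store at any one time.

The logarithmic gain uses the softening branch $F=2W_*/v$. If softening is unacceptable, as for many samples in series, the relevant quantity is the work done up to the peak force. By Eq. (8) it is at most $F_{\rm peak}v_{\rm peak}\le2W_*$. A low, slightly rising plateau in Theorem 1 approaches this value, again at every $\nu$.

### B. Isotropic networks

The samples above are built for one loading direction. We now require isotropic elasticity, so that $-1<\nu<1$, and judge a periodic network by its worst direction.

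**Theorem 2.** *For an elastically isotropic network, let $U_1$ be the energy stored at first failure under uniaxial stress in the weakest direction. Then*

$$U_1\le\frac{2W_*}{3+\nu},\tag{12}$$

*and this value is attainable at every $\nu\in(-1,1)$.*

*Proof. Bound.* Write the stress as

$$\frac\Sigma2\,(I+\cos2\theta\,D_1+\sin2\theta\,D_2),\qquad D_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad D_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

and let $\Sigma$ be the strength in the weakest direction. By isotropy, the three loads $\Sigma I/2$, $\Sigma D_1/2$ and $\Sigma D_2/2$ store the energies $U_1(1-\nu)/2$, $U_1(1+\nu)/2$ and $U_1(1+\nu)/2$. Their sum is $U_1(3+\nu)/2$.

Each of the four corner stresses $\sigma\pm p\pm m$ of a beam has the form $h_0+h_1\cos2\theta+h_2\sin2\theta$, where the $h_i$ are its values under the three loads. Its magnitude is at most $t$ for every $\theta$, so

$$h_0^2+h_1^2+h_2^2\le\Big(|h_0|+\sqrt{h_1^2+h_2^2}\Big)^2\le t^2 .$$

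By Eq. (1), $W_e$ is at most $Al_e/(2E)$ times the mean square of the four corner stresses. Summing over beams and over the three loads gives $U_1(3+\nu)/2\le W_*$. The argument uses only these three energies, so it passes to sequences that become isotropic.

*Construction.* Take $H=1$ and place a node at the points of $\mathbb Z^2$. Join a center $(0,y)$ to the points $(\pm1,0)$ and $(0,h)$, and repeat this three-bar star periodically.

Equilibrium of the center makes the force densities (force divided by length) proportional to its barycentric coordinates, $(1-y/h)/2$ twice and $y/h$. The lattice node is then in equilibrium as well. Summing force density times the dyadic square of each bar vector, we find that the star supports only multiples of

$$(1-y/h)\,\mathrm{diag}(1,hy).$$

The choice $(h,y)=(2,1/2)$ supports $I$, and $(3,-1/3)$ supports $D_1$. The image of the second star under $(x,y)\mapsto(x-y,x+y)$ supports $D_2$. Together the three stars form a connected, statically determinate truss in which each star carries one stress component.

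Replace each bar by a rhombus of half-angle $\phi$, braced along its transverse diagonal. For a bar of length $\ell$ and force $N$, the sum of $|\text{force}|\times\text{length}$ changes from $|N|\ell$ to $|N|\ell(1+2\tan^2\phi)$. Choose the areas so that all bars of a star reach $|\sigma|=t$ when its stress component equals a common value $\Sigma_0/2$. The angles then adjust the volume of each star independently upward, and we choose

$$V_0:V_1:V_2=(1-\nu):(1+\nu):(1+\nu).$$

The complementary energy under the stress $\Sigma_0(a_0I+a_1D_1+a_2D_2)/2$ is $(t^2/2E)\sum V_ia_i^2$. It is isotropic, with Poisson's ratio $\nu$. First failure occurs at $\Sigma=\Sigma_0$ in every direction, with

$$U_1=\frac{t^2}{2E}(V_0+V_1)=\frac{2W_*}{3+\nu}.$$

Separate any coincident nodes by slightly changing the angles, round the areas to even multiples of a small $A$, and apply Lemma 1. The convergence is uniform in $\theta$, because all loads are combinations of three fixed ones. ∎

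This front runs opposite to the one in Ref. [1]: the optimum doubles as $\nu$ falls from $1$ to $-1$. Material that resists dilation is fully used in every loading direction, whereas material that resists shear is used only half on average.

Isotropy does not prevent the logarithmic gain either.

**Theorem 3.** *For every $\nu\in(-1,1)$ there is a constant $C_\nu$ with the following property. For all large $s$, an absorbed energy*

$$\min_\theta U\ge W_*\,(2\ln s-2\ln\ln s-C_\nu)\tag{13}$$

*is attainable at $\nu$ by isotropic networks. By Eq. (9), the leading term is optimal.*

*Proof.* In the truss of Theorem 2, select a tensile bar of the star that supports $I$. Let it have length $\ell$, area $A_1$, stiffness $k_1=EA_1/\ell$ and capacity $N_1=tA_1$. Its force is $N=\chi\Sigma$, with $\chi$ independent of $\theta$. While $N\le N_1/2$, all bars stay at or below $t/2$.

Replace this bar by an absorber of volume $V_a=A_1\ell/\alpha$, with $\alpha$ small. As a function of the elongation $w$, let its sawtooth approximate

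$$N(w)=\min\{k_1w,\;N_1/2,\;2W_a/w\}.$$

Lemma 2 allows this, since $k_1=\alpha K_0$. The initial stiffness tends to that of the removed bar, so the intact truss keeps its isotropy and its Poisson's ratio. The plateau ends at $w_1=2\varepsilon_c\ell/\alpha$, and the slope of $N(w)$ is never below $-\alpha k_1/4$.

The rest of the truss has complementary energy $CN^2/2$, where $C$ is independent of $\theta$ because $V_1=V_2$. Virtual work gives

$$X:=\frac{H^2\varepsilon}{\chi}=w+CN,\qquad U=\int N\,dX .$$

The numbers $Ck_1$, $\chi/\ell$ and $\ell/H$ depend only on $\nu$. Hence $w+CN(w)$ is strictly increasing for small $\alpha$. We can therefore choose the sawtooth so that the thresholds $X_k=v_k(1+CK_k)$ increase strictly. The fuses then break one at a time, and $w\le v_k$ throughout stage $k$, so no other bar fails. Lemma 1 transfers this sequence to beam networks, uniformly in $\theta$.

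As the sawtooth is refined, $U$ tends to

$$\int_0^wN\,dw'+\tfrac12CN^2\ge2W_a\ln(w/w_1).$$

For large $s$ we have $w\ge X-CN_1/2\ge c\,\ell\varepsilon$, with $c>0$ depending only on $\nu$. Also $W_a=W_*(1-O(\alpha))$. Thus

$$U\ge2W_*\,(1-O(\alpha))\,\big(\ln(\alpha s)-O(1)\big),$$

and $\alpha=1/\ln s$ gives Eq. (13). ∎

Damage in these networks increases only the dilational compliance. They remain isotropic, and their Poisson's ratio moves toward $-1$ as they break.

### C. Global energy and local stresses

In Ref. [1], auxetic samples deform mainly by bending and have broad stress distributions. Both features reduce the stored energy. By Eq. (1), a beam with $\sigma=0$ uses at most one third of its capacity.

Neither feature is required by auxeticity. In Theorem 1 the bending stresses vanish, and Eq. (7) shows that almost all the volume has the same stress magnitude. What very large fracture energies do require is that local stresses change sign.

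**Proposition 2.** *If, in every beam, each of $\sigma$, $p$ and $m$ keeps its sign during the test, then $U_{\rm frac}\le6W_*$.*

*Proof.* Collect these stresses in a vector $Y(v)$, with zeros for broken beams. Use the scalar product for which $\|Y\|^2=2\sum W_e=Fv$.

For $v\le v'$, the displacement field at $v$ is kinematically admissible for the network that survives at $v'$. Virtual work gives $\langle Y(v),Y(v')\rangle=F(v')\,v$. For any final displacement $v_f$, the vector $R=\int_0^{v_f}Y\,dv/v$ therefore satisfies

$$\|R\|^2=2\int_0^{v_f}\frac{dv'}{v'}\int_0^{v'}F(v')\,dv=2U .$$

Let $\hat Y$ have entries $\pm t$, with the fixed signs of the entries of $Y$. No entry of $Y$ exceeds $t$ in magnitude, so $\|Y\|^2\le\langle Y,\hat Y\rangle$. Hence

$$U=\int_0^{v_f}\|Y\|^2\frac{dv}{v}\le\langle R,\hat Y\rangle\le\sqrt{2U}\,\|\hat Y\| .$$

Finally, $\|\hat Y\|^2\le2W_*(1+\tfrac13+\tfrac16)=3W_*$. ∎

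### D. Comparison with stochastic optimization

The rounded values quoted in Ref. [1] allow a comparison that uses only the stiffness bound. There $\varepsilon_c=2\%$, and the representative initial network fails abruptly at a strain of about $0.4\%$. Its fracture energy is therefore at most about $0.04\,W_*$. This becomes $0.05\,W_*$ if the strain refers to the full sample height, including the grips.

The optimized version of that network has $\nu=-0.91$, absorbs 25% more, and fails at about $0.8\%$. At the same mass, Poisson's ratio and strain, Eq. (10) is larger by a factor of at least about $(0.8/0.4)^2/1.25=3.2$.

If this initial network is typical, the whole reported front lies below about $0.13\,W_*$, and its auxetic end lies below about $0.04\,W_*$. Theorem 1 gives $W_*$ at $2\%$ strain and $2.39\,W_*$ at $4\%$ strain, for every $\nu$.

## IV. Conclusions

For planar networks of identical brittle beams, the optimal absorbed energy is $W_*\Psi(s)$, independently of Poisson's ratio. The only constraints on a load curve are that its secant stiffness cannot increase and that it obeys Eq. (8). Isotropic networks achieve the same leading logarithmic growth in every direction. At first failure their optimum is $2W_*/(3+\nu)$, which favors auxeticity.

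These results do not contradict the computations of Ref. [1], which search among subgraphs of a given jammed contact network. They show that the trade-off found there comes from that design space or from the search, and is not imposed by the beam model. The optimum within that smaller space remains open.

Our optimizing sequences are not ready for fabrication. They use very slender beams and small hubs, and an absorber with $n$ fuses has $2^{n+1}$ springs. Like the model of Ref. [1], the analysis omits buckling, contact, finite rotations and the dynamics of each failure. It concerns the work of failure of a sample, rather than resistance to the growth of a pre-existing crack. The one-fuse absorber and the three-star lattice are the simplest designs in which to test the two mechanisms.

## References

1. H. Holey *et al.*, "Fracture toughness and auxeticity in disordered metamaterials," arXiv:2508.06505 (2025).
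2. D. R. Reid *et al.*, "Auxetic metamaterials from disordered networks," Proc. Natl. Acad. Sci. USA **115**, E1384 (2018).
3. A. Cherkaev, E. Cherkaev, and L. Slepyan, "Transition waves in bistable structures. I. Delocalization of damage," J. Mech. Phys. Solids **53**, 383 (2005).
4. A. Cherkaev and M. Ryvkin, "Damage propagation in 2d beam lattices: 2. Design of an isotropic fault-tolerant lattice," Arch. Appl. Mech. **89**, 503 (2019).
5. D. Bhattacharya, T. P. Evans, and A. Cherkaev, "Design of resilient structures by randomization and bistability," arXiv:2502.17685 (2025).
6. I. Kuszczak, G. Kuś, F. Bosi, and M. A. Bessa, "Memory-aware gradient enhancement for fracture-resistant topology optimization," arXiv:2612.19607 (2026).
7. B. L. Smith *et al.*, "Molecular mechanistic origin of the toughness of natural adhesives, fibres and composites," Nature **399**, 761 (1999).
8. M. Camar-Eddine and P. Seppecher, "Determination of the closure of the set of elasticity functionals," Arch. Ration. Mech. Anal. **170**, 211 (2003).
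9. G. W. Milton and P. Seppecher, "Realizable response matrices of multiterminal electrical, acoustic, and elastodynamic networks at a given frequency," Proc. R. Soc. A **464**, 967 (2008).
10. F. Guevara Vasquez, G. W. Milton, and D. Onofrei, "Complete characterization and synthesis of the response function of elastodynamic networks," J. Elasticity **102**, 31 (2011).
11. G. W. Milton and A. V. Cherkaev, "Which elasticity tensors are realizable?" J. Eng. Mater. Technol. **117**, 483 (1995).
12. G. Gurtner and M. Durand, "Stiffest elastic networks," Proc. R. Soc. A **470**, 20130611 (2014).
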